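\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1.1in, footskip=1cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\le{\leqslant} \def\ge{\geqslant}

\begin{document}
\title[A short proof of strong paucity]{A short proof of strong paucity in the\\ Br\"udern-Robert system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k\ge 2$ and $\varepsilon>0$. Wooley has shown that the equations
\[
z_1^{2j-1}+\ldots +z_{2k+2}^{2j-1}=0\quad (1\le j\le k)
\]
have $O(P^{\sqrt{8k+9}-1+\varepsilon})$ integral solutions with $|z_i|\le P$ whose coordinates do not cancel in
pairs. We give a short proof using only Newton's identities and the divisor bound. The proof yields the smaller
exponent $\frac12(1+\sqrt{16k+9})+\varepsilon$.
\end{abstract}

\maketitle

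\section{Introduction}
The subject of this note is the Diophantine system
\begin{equation}\label{1.1}
\sum_{i=1}^{2k+2}z_i^{2j-1}=0\quad (1\le j\le k).
\end{equation}
Call an integral solution {\it trivial} if its coordinates can be arranged in $k+1$ pairs, each with sum zero. Let
$V_k(P)$ count all integral solutions with $|z_i|\le P$ $(1\le i\le 2k+2)$, and let $L_k(P)$ count the trivial ones
among them, so that $L_k(P)\asymp P^{k+1}$. Wooley \cite[Theorem 1.1]{Woo2026} proved that for large $k$ the
non-trivial solutions are far fewer. We give a short, self-contained proof of his theorem, which also improves its
exponent.

Wooley's exponent and ours are, respectively,
\begin{equation}\label{1.2}
\alpha_k=\min_{\substack{r\in \mathbb N\\ 2\le r\le 2k+1}}\Bigl( r-1+\frac{2k+2}{r}\Bigr)
\qquad \text{and}\qquad
\gamma_k=\min_{r\in \mathbb N}\Bigl( \frac{r+1}{2}+\frac{2k+1}{r}\Bigr) .
\end{equation}

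\begin{theorem}\label{theorem1.1}
For every $k\ge 2$,
\[
V_k(P)-L_k(P)\ll P^{\gamma_k+\varepsilon}.
\]
The exponent satisfies
\begin{equation}\label{1.3}
\gamma_k\le \alpha_k\qquad \text{and}\qquad \gamma_k\le \tfrac12\bigl( 1+\sqrt{16k+9}\bigr) \le \sqrt{8k+9}-1.
\end{equation}
\end{theorem}

Wooley's theorem states this estimate with $\alpha_k$, and with $\sqrt{8k+9}-1$, in place of $\gamma_k$. Both
statements therefore follow from Theorem \ref{theorem1.1}. For large $k$ the exponent falls by a factor of about
$\sqrt2$, a gain proposed on heuristic grounds in \cite[\S4]{Woo2026}. Paucity for all $k\ge 2$ was first proved by
Br\"udern and Robert \cite{BR2012}, with an exponent $\frac67k+O(1)$. We have $\gamma_k<k+1$ when $k\ge 4$. For
$k=3$, the exponent $34/9$ of \cite{BR2012} is better than both $\alpha_3$ and $\gamma_3$. For $k=2$, the true order
of magnitude $P^2(\log P)^5$ was found by Vaughan and Wooley \cite{VW1995}.

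The same bound holds in positive variables. Let $V_k^*(P)$ count the solutions of
\begin{equation}\label{1.4}
\sum_{i=1}^{k+1}x_i^{2j-1}=\sum_{i=1}^{k+1}y_i^{2j-1}\quad (1\le j\le k)
\end{equation}
in integers with $1\le x_i,y_i\le P$, and let $L_k^*(P)$ count those in which $\mathbf x$ is a permutation of
$\mathbf y$. By \eqref{1.3}, the next result contains \cite[Theorem 1.2]{Woo2026}.

\begin{theorem}\label{theorem1.2}
For every $k\ge 2$,
\[
V_k^*(P)-L_k^*(P)\ll P^{\gamma_k+\varepsilon}.
\]
\end{theorem}

The proof has two steps. In \S2 we show that, in a non-trivial solution, all the sums $z_i+z_j$ with $i\ne j$ divide
one non-zero integer $N$ of size $O(P^{2k+1})$. The product relations behind this are due to Br\"udern and Robert
\cite[Lemma 3]{BR2012}; see also \cite[Lemma 2.1]{Woo2026}, where they are derived from an algebraic dependence
between odd power sums. We obtain them directly by subtracting two polynomials, a classical device in the
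Prouhet-Tarry-Escott problem that is used, for example, in \cite[\S2]{Woo2023}. This also disposes of the solutions in
which some sum $z_i+z_j$ vanishes.

In \S3 we determine the variables one at a time. Two ideas here come from Vaughan and Wooley \cite[\S2]{VW1997}, whose
method is followed in \cite{Woo2023,Woo2026}: a common divisor of $z_i+z_l$ and $z_j+z_l$ divides $z_i-z_j$, and of
several factors with bounded product one need only count the smallest. In \cite{Woo2026} these ideas are applied by
fixing $r$ variables and splitting the sums into $(2k+3-r)^r$ recursively defined common factors. We replace that
array, and the induction over it, by a single chain of divisors of $N$. Choosing the smallest factor afresh for each
new variable gives the better exponent. In \S4, which is not needed for the theorems above, we apply the same argument
to higher powers.

Throughout, $P$ is large and $\varepsilon$ is an arbitrary positive number. Implied constants may depend on $k$ and
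$\varepsilon$, and in \S4 on $d$. We write $(a,b)$ for the positive greatest common divisor of $a$ and $b$, and empty
products are $1$. The {\it divisor bound} is the statement that a non-zero integer $n$ has $O(|n|^\varepsilon)$
divisors.

\section{A multiplicative identity}
The following lemma contains all that we need to know about the equations \eqref{1.1}.

\begin{lemma}\label{lemma2.1}
For each non-trivial integral solution $\mathbf z$ of \eqref{1.1}, there is an integer $N\ne 0$ such that
\begin{equation}\label{2.1}
\prod_{\substack{1\le j\le 2k+2\\ j\ne i}}(z_i+z_j)=N\quad (1\le i\le 2k+2).
\end{equation}
\end{lemma}

\begin{proof}
The tuples $\mathbf z$ and $-\mathbf z$ have the same power sums of degrees $1,2,\ldots ,2k$. By Newton's identities,
they have the same elementary symmetric functions of these degrees, and so those of odd degree less than $2k$ vanish.
Hence the only odd power of $t$ that can occur in
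\[
F(t)=\prod_{j=1}^{2k+2}(t+z_j)
\]
is $t$ itself. Writing $N$ for its coefficient, we have
\begin{equation}\label{2.2}
F(t)-F(-t)=2Nt.
\end{equation}
If $N=0$, then $F$ is a polynomial in $t^2$, so its roots fall into pairs with sum zero and $\mathbf z$ is trivial.
Thus $N\ne 0$. When $z_i\ne 0$, we obtain \eqref{2.1} by putting $t=z_i$ in \eqref{2.2}, noting that $F(-z_i)=0$, and
dividing by $2z_i$. When $z_i=0$, the coefficient of $t$ in $F(t)$ is $\prod_{j\ne i}z_j$, and \eqref{2.1} again holds.
\end{proof}

\section{A parameterisation by divisors}
We next describe sets of integers whose pairwise sums all divide $N$. For distinct integers $w_1,\ldots ,w_s$, put
\[
D_m=\prod_{1\le i<j\le m}(w_i^2-w_j^2)\quad (1\le m\le s).
\]
Note that $D_m$ depends only on $w_1,\ldots ,w_m$.

\begin{lemma}\label{lemma3.1}
Let $N$ be a non-zero integer, and let $w_1,\ldots ,w_s$ be distinct integers such that $w_i+w_j$ divides $N$ whenever
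$i\ne j$. Then every $D_m$ is non-zero, and there are positive integers $b_1,\ldots ,b_{s-1}$ with
\begin{equation}\label{3.1}
b_1b_2^2\cdots b_{s-1}^{s-1}\le |N|
\end{equation}
and with the following property. For each $m$ with $1\le m<s$, one has
\begin{equation}\label{3.2}
w_i+w_{m+1}=b_me
\end{equation}
for some index $i\le m$ and some positive or negative divisor $e$ of $D_m$.
\end{lemma}

\begin{proof}
The hypotheses give $w_i\pm w_j\ne 0$ for $i\ne j$, so $D_m\ne 0$. Put $G_m=(N,D_m)$, so that
\[
1=G_1\mid G_2\mid \cdots \mid G_s\mid N.
\]
Fix $m<s$, and write
\[
u_i=w_i+w_{m+1}\qquad \text{and}\qquad a_i=|u_i|/(u_i,G_m)\qquad (1\le i\le m).
\]
Since $u_i$ divides both $N$ and $D_{m+1}$, it divides $G_{m+1}$. So does $a_iG_m$, which is the least common multiple
of $u_i$ and $G_m$. Thus each $a_i$ divides $G_{m+1}/G_m$.

The $a_i$ are also pairwise coprime. Indeed, when $i\ne j$, the number $g=(u_i,u_j)$ divides both $N$ and
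$u_i-u_j=w_i-w_j$, and hence divides $G_m$. It follows that $a_i$ and $a_j$ divide the coprime integers $u_i/g$ and
$u_j/g$, respectively.

Let $b_m$ be the smallest of $a_1,\ldots ,a_m$, say $b_m=a_i$. Then \eqref{3.2} holds with $e=\pm (u_i,G_m)$, and
\[
b_m^m\le a_1\cdots a_m\le G_{m+1}/G_m.
\]
Multiplying these inequalities for $1\le m<s$ gives \eqref{3.1}.
\end{proof}

It remains to count the parameters.

\begin{proof}[Proof of Theorem \ref{theorem1.1}]
Let $\mathbf z$ be a non-trivial solution with $|z_i|\le P$ for all $i$, and let $w_1,\ldots ,w_s$ be the distinct
values of its coordinates. There are $O(1)$ choices for $s$, and each list $w_1,\ldots ,w_s$ arises from $O(1)$
solutions. It is therefore enough to count these lists for a fixed $s$.

By Lemma \ref{lemma2.1}, we may apply Lemma \ref{lemma3.1} with $|N|\le (2P)^{2k+1}$. Let $r$ attain the minimum
defining $\gamma_k$, and put $B=b_1\cdots b_{s-1}$. By \eqref{3.2} we have $1\le b_m\le 2P$, and so
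\begin{equation}\label{3.3}
b_m^r\le b_m^m(2P)^{\max\{r-m,0\}}.
\end{equation}
Taking the product over $m$ and using \eqref{3.1}, we find that
\[
B^r\le (2P)^{2k+1+r(r-1)/2},\qquad \text{that is,}\qquad B\le (2P)^{\gamma_k-1}.
\]

There are thus $O(P^{\gamma_k})$ choices for the two integers $w_1$ and $B$. Given $B$, the divisor bound leaves
$O(P^\varepsilon)$ choices for $b_1,\ldots ,b_{s-1}$. Suppose that $w_1,\ldots ,w_m$ have also been chosen, where
$m<s$. Then $D_m$ is a known integer with $1\le |D_m|\le P^{m(m-1)}$, so \eqref{3.2} and the divisor bound leave
$O(P^\varepsilon)$ choices for $w_{m+1}$. Taking $m=1,\ldots ,s-1$ in turn, and recalling that $\varepsilon$ is
arbitrary, we conclude that $V_k(P)-L_k(P)\ll P^{\gamma_k+\varepsilon}$.

Finally we check \eqref{1.3}. The inequality $\gamma_k\le \alpha_k$ holds because
\[
\Bigl( r-1+\frac{2k+2}{r}\Bigr) -\Bigl( \frac{r+1}{2}+\frac{2k+1}{r}\Bigr) =\frac{(r-1)(r-2)}{2r}\ge 0
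\quad (r\in \mathbb N).
\]
Next, as in \cite[\S6]{Woo2026}, take $r$ to be an integer nearest to $\rho=\frac12\sqrt{16k+9}$. The inequality
$(r-\rho)^2\le \frac14$ rearranges to $r/2+(2k+1)/r\le \rho$, whence $\gamma_k\le \frac12+\rho$. The last inequality
in \eqref{1.3} is equivalent to $3+\sqrt{16k+9}\le 2\sqrt{8k+9}$, which is a case of $(x+y)^2\le 2(x^2+y^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem1.2}]
A solution of \eqref{1.4} in positive integers gives the solution $\mathbf z=(\mathbf x,-\mathbf y)$ of \eqref{1.1}.
If $\mathbf z$ is trivial, then each pair with sum zero consists of some $x_i$ and some $-y_j$, and so $\mathbf x$ is
a permutation of $\mathbf y$. Hence $V_k^*(P)-L_k^*(P)\le V_k(P)-L_k(P)$, and Theorem \ref{theorem1.1} applies.
\end{proof}

\section{A generalisation to higher powers}
For $d\in \mathbb N$, let $V_{k,d}^*(P)$ count the solutions of
\[
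\sum_{i=1}^{k+1}x_i^{(2j-1)d}=\sum_{i=1}^{k+1}y_i^{(2j-1)d}\quad (1\le j\le k)
\]
in integers with $1\le x_i,y_i\le P$. Wooley \cite[\S5]{Woo2026} showed that $V_{k,d}^*(P)\sim (k+1)!P^{k+1}$ when
$d\le (3-2\sqrt2)(k-1)$. Our two lemmas give a longer range.

\begin{theorem}\label{theorem4.1}
For $k\ge 2$ and $d\ge 1$, one has $V_{k,d}^*(P)-L_k^*(P)\ll P^{\gamma_{k,d}+\varepsilon}$, where
\[
\gamma_{k,d}=\min_{r\in \mathbb N}\Bigl( \frac{r+1}{2}+\frac{(2k+1)d}{r}\Bigr) .
\]
Consequently $V_{k,d}^*(P)\sim (k+1)!P^{k+1}$ whenever $d\le k/4$.
\end{theorem}

\begin{proof}
When $\mathbf x$ is not a permutation of $\mathbf y$, the numbers $x_i^d$ and $-y_i^d$ form a non-trivial solution of
\eqref{1.1}. Define $w_1,\ldots ,w_s$ and $b_1,\ldots ,b_{s-1}$ as in \S3, now with $|N|\le (2P^d)^{2k+1}$. Let
$\mathcal M$ be the set of indices $m$ with $b_m>2P$. There are $O(1)$ choices for $s$ and $\mathcal M$, and we fix
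one of them. Both \eqref{3.1} and \eqref{3.3} hold with $\min\{b_m,2P\}$ in place of $b_m$, and so
\[
P^{|\mathcal M|}\prod_{m\notin \mathcal M}b_m\ll P^{\gamma_{k,d}-1}.
\]
By the divisor bound, there are $O(P^{\gamma_{k,d}-1-|\mathcal M|+\varepsilon})$ choices for the $b_m$ with
$m\notin \mathcal M$. Now choose $w_1,\ldots ,w_s$ in order. Each has the form $\pm x^d$ with $1\le x\le P$, so there
are at most $2P$ choices for $w_1$, and likewise for $w_{m+1}$ when $m\in \mathcal M$. When $m\notin \mathcal M$, the
relation \eqref{3.2} leaves $O(P^\varepsilon)$ choices for $w_{m+1}$, as before. Multiplying these counts proves the
first assertion. When $d\le k/4$, the choice $r=k$ gives $\gamma_{k,d}\le k+\frac34$. The second assertion follows,
since $L_k^*(P)\sim (k+1)!P^{k+1}$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BR2012}
J. Br\"udern and O. Robert, \emph{A paucity estimate related to Newton sums of odd degree}, Mathematika \textbf{58}
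(2012), 225--235.

\bibitem{VW1995}
R. C. Vaughan and T. D. Wooley, \emph{On a certain nonary cubic form and related equations}, Duke Math. J.
\textbf{80} (1995), 669--735.

\bibitem{VW1997}
R. C. Vaughan and T. D. Wooley, \emph{A special case of Vinogradov's mean value theorem}, Acta Arith. \textbf{79}
(1997), 193--204.

\bibitem{Woo2023}
T. D. Wooley, \emph{Paucity problems and some relatives of Vinogradov's mean value theorem}, Math. Proc. Cambridge
Philos. Soc. \textbf{175} (2023), 327--343.

\bibitem{Woo2026}
T. D. Wooley, \emph{Strong paucity in the Br\"udern-Robert Diophantine system}, preprint (2026), arXiv:2601.05121.

\end{thebibliography}

\end{document}
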